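\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\rhat}{\widehat R}

\title{A Short Proof for the Multicolour Size--Ramsey Number\\ of an Even Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Wang that
$$
\rhat_k(C_n)=\Theta(k^2\log k)n
$$
for all $k\ge2$ and all even $n\ge200\log k$. For the upper bound, one depth-first search from a suitable vertex closes a cycle of length exactly $n$, so neither an auxiliary long cycle nor a path-length adjustment lemma is needed. For the lower bound, which was previously quoted from Beke, Li and Sahasrabudhe, we replace their iterative process by one round of random colouring.
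\end{abstract}

\section{Introduction}

Size--Ramsey numbers go back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Call a graph \emph{$k$-Ramsey} for $H$ if its edges cannot be coloured with $k$ colours without creating a monochromatic $H$. The $k$-colour size--Ramsey number $\rhat_k(H)$ is the least number of edges in such a graph. As usual, $P_n$ is the $n$-vertex path and $C_n$ is the $n$-vertex cycle.

Beck~\cite{Beck} showed that $\rhat_k(P_n)$ is linear in $n$ when $k$ is fixed. Dudek and Pra{\l}at~\cite{DP} proved that it is $\Omega(k^2)n$, and Krivelevich~\cite{KriLong} proved that it is $O(k^2\log k)n$. Beke, Li and Sahasrabudhe~\cite{BLS} then showed that the latter is the true order for $n\ge200\log k$.

Linearity for cycles is due to Haxell, Kohayakawa and {\L}uczak~\cite{HKL}, and a proof avoiding the regularity lemma was found by Javadi, Khoeini, Omidi and Pokrovskiy~\cite{JKOP}. For long odd cycles the coefficient of $n$ is exponential in $k$~\cite{BDS,JM}. For long even cycles, successive polynomial bounds were obtained by Javadi and Miralaei~\cite{JM}, by Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS}, and by Javadi, Kohayakawa and Miralaei~\cite{JKM1,JKM2}. The correct order was recently found by Wang and Wang~\cite{WW}.

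\begin{theorem}[{\cite{WW}}]\label{thm:main}
If $k\ge2$ is an integer and $n\ge200\log k$ is an even integer, then
$$
\rhat_k(C_n)=\Theta(k^2\log k)n,
$$
where the implied constants are absolute.
\end{theorem}

The proof in~\cite{WW} locates a dense monochromatic graph between two consecutive levels of a breadth-first-search (BFS) tree in a random bipartite host. It then calls on two outside results. A theorem of Krivelevich~\cite{KriLong} supplies a long cycle, and a lemma of Gao, Huo and Ma~\cite{GHM}, which rests on the chorded-cycle lemma of~\cite{BS,Ver}, converts that cycle into paths of prescribed lengths with ends in different branches of the tree. The lower bound is a third outside result, the main theorem of~\cite{BLS}. Our proof uses none of the three.

For the upper bound, we keep the random host and the BFS levels of~\cite{WW}. Between the two levels we pick a vertex $y$ with two neighbours $x,x'$ in different branches of the tree, and grow a path of the required length from $y$. Wherever this path ends, \emph{its last vertex cannot share a branch with both $x$ and $x'$}. One of these two vertices therefore closes the cycle, and no lengths have to be adjusted. For the lower bound, we sample vertices with probability proportional to their degrees and colour the edges greedily in small bundles. This avoids the balls-and-bins estimates, the decomposition into nearly regular graphs and the iteration in~\cite{BLS}.

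\smallskip
Section~\ref{sec:host} provides the host graph, and Section~\ref{sec:cycle} finds the cycle. The colouring for the lower bound is in Section~\ref{sec:colouring}, which a reader content to quote~\cite{BLS}, as~\cite{WW} does, may skip. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main-proof}, and Section~\ref{sec:conclusion} contains some remarks.

\section{The host graph and dense cores}\label{sec:host}

All logarithms are to base $e$. We write $e(U)$ for the number of edges inside a vertex set $U$, and $e(U,U')$ for the number of edges between disjoint sets $U$ and $U'$. A graph is \emph{$(n,d)$-sparse} if $e(U)<d|U|$ whenever $1\le|U|\le2n$. This property passes to subgraphs.

As in~\cite{KriExp,WW}, the host is a locally sparse random graph. Fixing its number of edges removes the need for a concentration inequality.

\begin{lemma}\label{lem:host}
Let $k\ge2$ and $n\ge200\log k$ be integers, and put $d=\lceil\log k\rceil+7$ and $M=64kn$. There is an $(n,d)$-sparse bipartite graph $\Gamma$ with $2M$ vertices and exactly $16dkM$ edges.
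\end{lemma}

\begin{proof}
Put $p=d/(4n)$, and note that $p<1$ because $d\le13\log k$. Form $\Gamma$ by choosing $pM^2=16dkM$ edges of $K_{M,M}$ uniformly at random. Any $t$ given edges are all chosen with probability at most $p^t$, and any $u$ vertices span at most $u^2/4$ edges of $K_{M,M}$. So, for $1\le u\le2n$, the probability that some $u$ vertices span at least $du$ edges of $\Gamma$ is at most
\[
\binom{2M}{u}\binom{\lfloor u^2/4\rfloor}{du}p^{du}
\le\left[\frac{2eM}{u}\left(\frac{eup}{4d}\right)^{d}\right]^u
=\left[64ek\left(\frac e8\right)^{d}\left(\frac u{2n}\right)^{d-1}\right]^u
\le\bigl(64e^{-6}\bigr)^u<2^{-u}.
\]
Here we used $\binom ab\le(ea/b)^b$ and $(e/8)^d\le e^{-d}\le e^{-7}/k$. These probabilities sum to less than $1$.
\end{proof}

For $D>0$, a \emph{$D$-core} is a nonempty connected graph in which every vertex set $X$ is incident with at least $D|X|$ edges. In particular, its minimum degree is at least $D$. The next observation is standard.

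\begin{lemma}\label{lem:core}
Every nonempty graph $G$ with $e(G)\ge D|V(G)|$ contains a $D$-core.
\end{lemma}

\begin{proof}
Among the nonempty subgraphs $F$ with $e(F)\ge D|V(F)|$, take one with the fewest vertices. It is connected, since one of its components satisfies the same inequality. If a set $X$ were incident with fewer than $D|X|$ edges of $F$, then $X$ would be a nonempty proper subset of $V(F)$, and $F-X$ would be a smaller choice.
\end{proof}

\section{Finding a cycle of exact length}\label{sec:cycle}

Throughout this section, $d\ge2$ and $n\ge4$ are integers and $n$ is even. We first show that a long path can be grown from any prescribed vertex of a sparse core. This is the usual depth-first-search argument; compare~\cite{BKS,KriLong}.

\begin{lemma}\label{lem:path}
Let $F$ be an $(n,d)$-sparse $2d$-core, and let $x,x',y$ be distinct vertices of $F$. Then $F-\{x,x'\}$ contains a path on $n-2$ vertices starting at $y$.
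\end{lemma}

\begin{proof}
Suppose not. We maintain a path $Q$ starting at $y$ and a set $X$ of discarded vertices, and write $W=X\cup V(Q)\cup\{x,x'\}$. Initially $Q=y$ and $X=\varnothing$. At each step, if the last vertex of $Q$ has a neighbour outside $W$, we append one such neighbour to $Q$. Otherwise we move the last vertex from $Q$ to $X$. Since $W$ never shrinks, every edge incident with $X$ lies inside $W$.

Stop as soon as $|X|=n$ or $Q$ is empty. In the first case, $|V(Q)|+2\le|X|$ by our assumption. The same holds in the second case, because $X$ then contains $y$ and all its neighbours other than $x,x'$, and $y$ has degree at least $4$. Thus $|W|\le2|X|\le2n$, while
$$
e(W)\ge2d|X|\ge d|W|.
$$
This contradicts sparsity.
\end{proof}

The next lemma is the heart of the upper bound. Closing a path through a BFS tree at a deepest common ancestor is the method of Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{Ver}, and it is also used in~\cite{WW}. A related path-extension argument, for graphs whose degrees exceed the cycle length, appears in the even-cycle algorithm of Yuster and Zwick~\cite{YZ}. For a rooted tree, $L_i$ denotes the set of vertices at depth $i$, which may be empty.

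\begin{lemma}\label{lem:levels}
Let $J$ be a connected $(n,d)$-sparse bipartite graph containing no $C_n$, and let $T$ be a BFS tree of $J$. Then, for every $0\le i<n/2$,
$$
e(L_i,L_{i+1})\le2d\bigl(|L_i|+|L_{i+1}|\bigr).
$$
\end{lemma}

\begin{proof}
If the inequality fails, then $J[L_i\cup L_{i+1}]$ contains a $2d$-core $F$ by Lemma~\ref{lem:core}. As $J$ is bipartite, every edge of $F$ joins $L_i$ to $L_{i+1}$. The set $A=V(F)\cap L_i$ has at least two vertices, so its deepest common ancestor $z$ lies in $L_{i-r}$ for some $1\le r\le i$.

Label each $a\in A$ by the child of $z$ on the path in $T$ from $z$ to $a$. Two vertices with different labels are joined in $T$ by a path of length exactly $2r$ whose interior avoids $F$. By the choice of $z$, at least two labels occur. Since $F$ is connected, it contains a path $xyx'$ in which $x,x'\in A$ have different labels.

We have $2\le n-2r\le n-2$, so Lemma~\ref{lem:path} gives a path $Q$ in $F-\{x,x'\}$ that starts at $y$ and has exactly $n-2r$ vertices. This number is even and $y\in L_{i+1}$, so $Q$ ends at a vertex $w\in A$. The label of $w$ differs from that of $x$ or that of $x'$, say from that of $x$. The edge $xy$, the path $Q$ and the path in $T$ from $w$ to $x$ now form a cycle of length
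$$
1+(n-2r-1)+2r=n,
$$
a contradiction.
\end{proof}

\section{A colouring for the lower bound}\label{sec:colouring}

For even $n$, call a graph \emph{safe} if each of its components has a vertex cover of size less than $n/2$. A safe graph contains neither $P_n$ nor $C_n$, since these are connected and have $n/2$ disjoint edges.

Three ideas below come from~\cite{BLS}: using safe colour classes, treating high degrees separately, and gaining the factor $\log k$ from vertices with unusually many neighbours in a random set. Setting aside low degrees is also standard; see~\cite{BD}. What differs is that the random sets are weighted by degree and all chosen at once.

\begin{lemma}\label{lem:colouring}
There is a constant $h_0$ with the following property. If $h\ge h_0$ is an integer and $n\ge200\log h$ is even, then every graph $G$ with at most $h^2(\log h)n$ edges has a $40h$-edge-colouring in which all colour classes are safe.
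\end{lemma}

\begin{proof}
Degrees are always taken in $G$, and $o(1)$ terms tend to $0$ as $h\to\infty$, uniformly in $n$ and $G$.

At most $2hn$ vertices have degree greater than $h\log h$. Divide them into $6h$ sets of size less than $n/2$, and colour each edge incident with one of these sets by the first set it meets. Next, colour the remaining edges incident with a vertex of degree at most $h$ greedily with $2h$ new colours, so that no colour is repeated at such a vertex. These $2h$ classes are star forests. All $8h$ classes so far are therefore safe.

It remains to colour $G[V]$, where $V=\{v:h<\deg v\le h\log h\}$. Give each $v\in V$ the weight
$$
p_v=\frac{\deg v}{10h\log h},
\qquad\text{so that}\qquad
\frac1{10\log h}<p_v\le\frac1{10}
\quad\text{and}\quad
\sum_{v\in V}p_v\le\frac{hn}5.
$$
Partition $V$ greedily into \emph{blocks} of weight at most $n/20$. All blocks but the last have weight at least $n/20-1/10\ge n/25$, so there are at most $6h$ blocks.

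Direct each edge of $G[V]$ towards its end of larger degree, breaking ties arbitrarily. For $v\in V$, put
$$
t_v=\left\lceil\frac{\log h}{2\log(1/p_v)}\right\rceil.
$$
Partition the out-neighbourhood of $v$ into as few \emph{bundles} as possible, where a bundle is a set of at most $t_v$ vertices inside one block. The number of bundles of $v$ is at most
\begin{equation}\label{eq:bundles}
6h+\frac{\deg v}{t_v}\le6h+20h\,p_v\log(1/p_v)\le6h+\frac{20h}{e}<14h.
\end{equation}

Now take $30h$ new colours. For each such colour $c$, let $S_c$ be a random subset of $V$ containing each $u$ with probability $p_u$, all choices being independent. Every out-neighbour $u$ of $v$ has $p_u\ge p_v$. Hence, for each bundle $Y$ of $v$ and for large $h$,
\begin{equation}\label{eq:fit}
\Pr(Y\subseteq S_c)\ge p_v^{\,t_v}\ge p_vh^{-1/2}\ge h^{-2/3}.
\end{equation}
Each vertex $v$ treats its bundles in a fixed order. For a bundle $Y$, it picks the first of the new colours $c$ that it has not picked before and that satisfies
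$$
v\notin S_c\qquad\text{and}\qquad Y\subseteq S_c,
$$
and it gives this colour to all edges from $v$ to $Y$. If there is no such $c$, these edges stay uncoloured.

\begin{claim}\label{claim:leftover}
With probability $1-o(1)$, fewer than $n/2$ edges stay uncoloured.
\end{claim}

\begin{proof}
Fix a bundle $Y$ of a vertex $v$. Reveal which sets $S_c$ contain $v$, and do the same for every vertex in an earlier bundle of $v$. This determines the earlier picks of $v$ and reveals nothing about the vertices of $Y$.

The probability that $v$ lies in $15h$ or more of the sets is at most $2^{30h}10^{-15h}\le e^{-h}$. If it lies in fewer, then by~\eqref{eq:bundles} at least $h$ colours $c$ are still unpicked and satisfy $v\notin S_c$. By~\eqref{eq:fit}, the conditional probability that $Y\not\subseteq S_c$ for all of them is at most $(1-h^{-2/3})^h\le e^{-h^{1/3}}$. The expected number of uncoloured edges is thus at most
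$$
h^2(\log h)n\bigl(e^{-h}+e^{-h^{1/3}}\bigr)=o(1)\cdot n,
$$
and Markov's inequality gives the claim.
\end{proof}

\begin{claim}\label{claim:small}
With probability $1-o(1)$, we have $|S_c\cap Z|<n/2$ for every $c$ and every block $Z$.
\end{claim}

\begin{proof}
We have $\mathbb E\,2^{|S_c\cap Z|}=\prod_{u\in Z}(1+p_u)\le e^{n/20}$. By Markov's inequality,
$$
\Pr\bigl(|S_c\cap Z|\ge n/2\bigr)\le e^{n/20}2^{-n/2}\le e^{-n/4}\le h^{-50}.
$$
There are at most $180h^2$ pairs $(c,Z)$.
\end{proof}

Fix an outcome satisfying both claims, and give the uncoloured edges one further colour. This class is safe by Claim~\ref{claim:leftover}. For each of the $30h$ colours $c$, every edge of colour $c$ runs from $V\setminus S_c$ to $S_c$, and each vertex of $V\setminus S_c$ has all its neighbours in this colour inside one block. So each component of colour $c$ has all its edges covered by $S_c\cap Z$ for a single block $Z$, and the class is safe by Claim~\ref{claim:small}. In total we used at most $38h+1\le40h$ colours.
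\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

We start with the lower bound. If $k\ge40h_0$, where we take $h_0\ge2$ to be an integer, then Lemma~\ref{lem:colouring} with $h=\lfloor k/40\rfloor$ gives $\rhat_k(C_n)>h^2(\log h)n=\Omega(k^2\log k)n$. For the finitely many smaller $k$, the trivial bound $\rhat_k(C_n)\ge n$ suffices.

For the upper bound, take $d$, $M$ and $\Gamma$ from Lemma~\ref{lem:host}, and colour the edges of $\Gamma$ with $k$ colours. Some colour has at least $16dM=8d|V(\Gamma)|$ edges, so Lemma~\ref{lem:core} yields a monochromatic $8d$-core $J$. Suppose that $J$ contains no $C_n$. Take a BFS tree of $J$, and let $B_i=L_0\cup\dots\cup L_i$. Since $J$ is bipartite, every edge incident with $B_i$ joins $L_j$ to $L_{j+1}$ for some $j\le i$. Hence, for $0\le i<n/2$, Lemma~\ref{lem:levels} gives
$$
8d|B_i|\le\sum_{j=0}^{i}e(L_j,L_{j+1})\le2d\sum_{j=0}^{i}\bigl(|L_j|+|L_{j+1}|\bigr)\le4d|B_{i+1}|.
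$$
The balls therefore double at each of these $n/2$ steps, and
$$
2^{n/2}\le|B_{n/2}|\le2M=128kn.
$$
This is impossible: $k\le e^{n/200}<2^{n/4}$, and $128n\le2^{n/4}$ because $n\ge200\log2>100$. Thus $\Gamma$ is $k$-Ramsey for $C_n$. As $d\le13\log k$, we obtain
$$
\rhat_k(C_n)\le16dkM=1024\,dk^2n\le14000\,k^2(\log k)n.
$$
This proves the theorem.
\qed

\section{Concluding remarks}\label{sec:conclusion}

The constant $14000$ replaces the constant $2\cdot10^{10}$ of~\cite{WW}, and we have not tried to optimise it. The construction needs only $d\le4n$ and $128kn<2^{n/2}$, and the second inequality implies the first. So $\rhat_k(C_n)\le1024(\log k+8)k^2n$ for every even $n\ge4$ with $128kn<2^{n/2}$.

Safe graphs contain no $P_n$, so Lemma~\ref{lem:colouring} also reproves the bound $\rhat_k(P_n)=\Omega(k^2\log k)n$ of~\cite{BLS} for all $n\ge200\log k$. For odd $n$, apply the lemma to $n-1$.

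Wang and Wang~\cite{WW} pose conjectures on induced even cycles and on long even subdivisions. Our argument does not settle them, since it controls neither the chords of the cycle in the host nor the place where the path in Lemma~\ref{lem:path} ends.

\end{document}
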